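\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{problem*}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{A Loday--Cuvier theorem for the rack homology of the linear group}
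\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Covez showed that the rack homology of $\GL(R)$ is a tensor module on its primitive part, as J.-L.~Loday had predicted for a Leibniz homology of groups. The primitive part itself, which is the corresponding candidate for \textit{Leibniz $K$-theory}, was left unknown. We identify it for every ring $R$ and in every characteristic. The main step is to compute the plus construction of the centralizer of an arbitrary $g\in\GL(R)$. It is the product of $\B\GL(R)^+$ and a space whose higher homotopy groups are $\Tor$ groups of the two cokernels of $g-1$. For a field $F$, the primitive part turns out to be the Hochschild homology of the group algebras of all the groups $\GL_r(F)$, and we determine its image in rational $K$-theory.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Leibniz homology of matrices}
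Let $A$ be a unital algebra over a field of characteristic $0$. The theorems of Loday--Quillen--Tsygan and of Loday--Cuvier (cf. \cite{LodayCyclic,Cuvier}) give the Chevalley--Eilenberg homology and the Leibniz homology of $\mathfrak{gl}(A)$:
\begin{align*}
\Ho_\bullet(\mathfrak{gl}(A))\simeq \mathrm{Sym}\big(\mathrm{HC}_{\bullet-1}(A)\big),\qquad
\mathrm{HL}_\bullet(\mathfrak{gl}(A))\simeq \mathrm{T}\big(\HH_{\bullet-1}(A)\big).
\end{align*}
Each statement has two halves. The first is formal: block sum makes the homology a connected bialgebra, which is therefore free on its primitive part. The second half is the computation of that primitive part.

\subsection*{Leibniz $K$-theory and rack homology}
For a ring $R$, the primitive part of $\Ho_\bullet(\GL(R),\Q)$ is the rational $K$-theory of $R$. Loday \cite{LodayEns,LodayConjectural} conjectured that groups also have a Leibniz homology, and that its value on $\GL(R)$ is a tensor module. The generators would form a Leibniz $K$-theory, related to $K$-theory as Hochschild homology is related to cyclic homology.

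Covez \cite{Covez} tested this on the pointed rack homology $\HR_\bullet(G,\Bbbk)$ of a group $G$ with coefficients in a field $\Bbbk$. He constructed a coZinbiel coproduct on it and a morphism $\mathrm{S}:\HR_\bullet(G,\Bbbk)\to\Ho_\bullet(G,\Bbbk)$. He then obtained the formal half of a Loday--Cuvier theorem,
\begin{align*}
\HR_\bullet(\GL(R),\Bbbk)\simeq \mathrm{T}\big(\cP_\bullet(R)\big),
\end{align*}
where $\cP_\bullet(R)$ is the primitive part. The other half is the subject of this article.

\begin{problem*}
Compute $\cP_\bullet(R)$, and find which classes of algebraic $K$-theory come from it.
\end{problem*}

\subsection*{Earlier work}
Etingof and Gra\~na \cite{EG} computed the homology of finite racks in characteristic $0$. By a passage to the limit this gives $\cP_\bullet(R)$ when $R$ is finite and $\Bbbk=\Q$. We know of no other case in the literature. Building on Clauwens \cite{Clauwens}, Nosaka \cite{Nosaka} recently described the rack space of a connected quandle as a homotopy fibre. He deduced the cohomology of a finite connected quandle at the primes not dividing the order of a stabilizer. Our Section 1 also reduces rack homology to the homology of stabilizers. For $\GL(R)$, however, the stabilizers are infinite groups containing $\GL(R)$ itself, and the difficulty is to understand them.

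This amounts to computing the homology of $\GL(R)$ with coefficients in the conjugation module $\Bbbk[\GL(R)]$. Djament and Vespa \cite{DV} express stable twisted homology through the homology of a small category. The theorems of Betley, Suslin and Scorichenko (cf. \cite{FFSS,DV}) that make such expressions computable concern polynomial coefficients, and the conjugation module is not polynomial.

\subsection*{Results}
Let $R$ be any unital ring and $g\in\GL(R)$. We write $Z(g)$ for the centralizer of $g$ in $\GL(R)$. The matrix $g-1$ acts on columns and on rows, so it has two cokernels: a right module $C_g$ and a left module $C'_g$. Let $\overline{Z}(g)$ be the group of automorphisms that $Z(g)$ induces on the column space of $g-1$.

\subsubsection*{The plus construction of a centralizer}
\begin{theorem*}
There is a splitting $\B Z(g)^+\simeq Y_g\times \B\GL(R)^+$, where the space $Y_g$ sits in a homotopy fibration
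\begin{align*}
\prod_{j\geq 1}K\big(\Tor^R_{j+2}(C_g,C'_g),j\big)\longrightarrow Y_g\longrightarrow \B\overline{Z}(g).
\end{align*}
\end{theorem*}
The plus construction is taken relative to the perfect subgroup given in Theorem \ref{thm:centralizer}. If $R$ is an algebra over a field, then $\Tor^R_\bullet(C_g,C'_g)$ is the Hochschild homology of $R$ with coefficients in the bimodule $C'_g\otimes C_g$.

\subsubsection*{The primitive part}
\begin{theorem*}
For every ring $R$, every field $\Bbbk$ and every $n\geq1$,
\begin{align*}
\cP_n(R)\simeq\bigoplus_{[g]\neq 1}\Ho_{n-1}(Y_g,\Bbbk),
\end{align*}
the sum running over the nontrivial conjugacy classes of $\GL(R)$. If $R$ has weak global dimension at most $2$, then $Y_g\simeq\B\overline{Z}(g)$. If $R=F$ is a field, then
\begin{align*}
\HR_\bullet(\GL(F),\Bbbk)\simeq \mathrm{T}\Big(\bigoplus_{r\geq1}\HH_{\bullet-1}\big(\Bbbk[\GL_r(F)]\big)\Big).
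\end{align*}
\end{theorem*}

\subsubsection*{The map to $K$-theory}
\begin{theorem*}
Let $F$ be a field, $\Bbbk=\Q$ and $n\geq2$. The image of $\mathrm{S}:\cP_n(F)\to K_n(F)\otimes\Q$ is spanned by the transfers of the products $K_{n-1}(F')\cdot K_1(F')$, where $F'$ runs over the finite extensions of $F$. In particular $\mathrm{S}$ is onto for $n=2$, and its cokernel for $n=3$ is $K_3^{\mathrm{ind}}(F)\otimes\Q$.
\end{theorem*}

These results concern rack homology, which is larger on abelian groups than the theory Loday asked for \cite{Covez}. We do not construct the periodicity sequence of his program.

\medskip
The sections are organized as follows.

\subsection*{Section 1 : Rack homology and centralizers}
We relate the primitive part of $\HR_\bullet(G,\Bbbk)$ to the centralizers of $G$.

\subsection*{Section 2 : Groups of operators of finite rank}
We show that certain groups attached to a degenerate pairing have the homology of the elementary group. Everything else rests on this result.

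\subsection*{Section 3 : Centralizers in the linear group}
We apply Section 2 to a free resolution of the kernel of $g-1$, construct $Y_g$, and prove the first theorem.

\subsection*{Section 4 : The primitive part for the linear group}
We prove the second theorem and give examples.

\subsection*{Section 5 : Relation with algebraic $K$-theory}
We prove the third theorem.

\subsection*{Appendices A and B}
They contain the facts we need on affine groups, acyclic maps and crossed modules.

\section{Rack homology and centralizers}
Throughout this section $G$ is a group, $X=G\setminus\{1\}$, and $G$ acts on $X$ by $x\lhd g=g^{-1}xg$. Homology has coefficients in $\Bbbk$ unless stated otherwise. A \textit{homology equivalence} is a map inducing an isomorphism in integral homology.

\subsection{The rack space and its coverings (\cite{FRS})}
For a right $G$-set $\Omega$, let $\cB(\Omega)$ be the complex with one $n$-cube for each element of $\Omega\times X^n$ and with faces
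\begin{align*}
d_{i,0}(\omega;x_1,\dots,x_n)&=(\omega;x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
d_{i,1}(\omega;x_1,\dots,x_n)&=(\omega x_i;x_1\lhd x_i,\dots,x_{i-1}\lhd x_i,x_{i+1},\dots,x_n).
\end{align*}
Its cellular differential is $d=\sum_i(-1)^{i+1}(d_{i,1}-d_{i,0})$. When $\Omega$ is a point we obtain the \textit{rack space} $\cB$. Its cellular complex is the normalized rack complex of \cite{Covez}, so $\HR_\bullet(G)=\Ho_\bullet(\cB)$.

The space $\cB(G)$ is a regular covering of $\cB$, on which $G$ acts by left multiplication. Its classifying map $c:\cB\to\B G$ sends the edge $x$ to the loop $x$. This map induces $\mathrm{S}$, and its homotopy fibre is $\cB(G)$.

Let $p:L\to\B G$ be the covering associated with the $G$-set $X$. Then
\begin{align*}
L\simeq\coprod_{[g]\neq1}\B Z(g),\qquad \HH_\bullet(\Bbbk[G])\simeq\Ho_\bullet(G)\oplus\Ho_\bullet(L),
\end{align*}
the second formula being due to Burghelea \cite{Burghelea}. The pullback of $p$ along $c$ is the covering $\pi:\cB(X)\to\cB$. We write $\tilde c:\cB(X)\to L$ for the map covering $c$.

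\subsection{The primitive part}
The diagonal of an $n$-cube $\sigma$ is
\begin{align*}
\Delta\sigma=\sum_{\Sigma\subset\{1,\dots,n\}}\epsilon(\Sigma)\,d_{\Sigma^c,0}\,\sigma\otimes d_{\Sigma,1}\,\sigma ,
\end{align*}
where $d_{\Sigma,\varepsilon}$ takes the $\varepsilon$-face in all the directions of $\Sigma$, and $\epsilon(\Sigma)$ is the sign of the shuffle $(\Sigma,\Sigma^c)$. On $\cB$, the coZinbiel coproduct $\Delta_\prec$ of \cite{Covez} consists of the terms with $1\in\Sigma$. For $n\geq1$ the primitive part is
\begin{align*}
\cP_n=\{z\in\HR_n(G)\mid\Delta_\prec z=z\otimes1\}.
\end{align*}
A map $f:T\to T'$ to a connected space makes $\Ho_\bullet(T)$ a comodule over $\Ho_\bullet(T')$, with coaction $(\id\otimes f_*)\Delta$. We call $w$ \textit{coinvariant} if the coaction sends it to $w\otimes1$.

The shift in the next lemma is well known \cite{FRS,EG}, and so is the homotopy in the lemma after it \cite{Clauwens,CFLM}.

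\begin{lemma}\label{lem:shift}
The formula $s(x_1;x_2,\dots,x_n)=(x_1,\dots,x_n)$ induces isomorphisms $s:\Ho_{n-1}(\cB(X))\to\HR_n(G)$ for $n\geq1$. They identify the coinvariant classes with $\cP_n$.
\end{lemma}

\begin{proof}
The map $s$ is a bijection on cubes. On $\cB$ we have $d_{1,0}=d_{1,1}$, and $d_{i+1,\varepsilon}s=sd_{i,\varepsilon}$. Hence $ds=-sd$. Removing $1$ from $\Sigma$ matches the terms of $\Delta_\prec s(\sigma)$ with those of $\Delta\sigma$, with the same signs. The left factors correspond under $s$. The right factors correspond under $\pi$, which forgets the first entry. So $\Delta_\prec s=(s\otimes\pi)\Delta$.
\end{proof}

\begin{lemma}\label{lem:trivial}
The group $G$ acts trivially on $\Ho_\bullet(\cB(G))$.
\end{lemma}

\begin{proof}
For $y\in X$ put $h(g;x_1,\dots,x_n)=(g;y\lhd g,x_1,\dots,x_n)$. Then $d_{i+1,\varepsilon}h=hd_{i,\varepsilon}$ and $d_{1,0}h=\id$, while $d_{1,1}h$ is left multiplication by $y$. So $dh+hd=y-\id$.
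\end{proof}

\subsection{Reduction to centralizers}
\begin{proposition}\label{prop:reduction}
Let $q:L\to Y$ be a map such that $(q,p):L\to Y\times\B G$ is a homology equivalence. Then $\tilde c_*s^{-1}$ and $q_*$ give isomorphisms
\begin{align*}
\cP_n\xrightarrow{\ \simeq\ }\{\text{coinvariant classes of }\Ho_{n-1}(L)\}\xrightarrow{\ \simeq\ }\Ho_{n-1}(Y).
\end{align*}
Moreover $\HR_\bullet(G)\simeq\mathrm{T}(\cP_\bullet)$ as graded vector spaces.
\end{proposition}

\begin{proof}
Since $\cB(X)=c^*L$, the commutative square
\begin{align*}
\begin{array}{ccc}
\cB(X)&\xrightarrow{\ (q\tilde c,\pi)\ }&Y\times\cB\\
\downarrow&&\downarrow\\
L&\xrightarrow{\ (q,p)\ }&Y\times\B G
\end{array}
\end{align*}
is homotopy cartesian. The vertical maps have homotopy fibre $\cB(G)$, and the monodromy on its homology is trivial by Lemma \ref{lem:trivial}. Comparing Serre spectral sequences, we find that the top map is an isomorphism in homology.

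We thus have isomorphisms of comodules
\begin{align*}
\Ho_\bullet(\cB(X))\simeq\Ho_\bullet(Y)\otimes\HR_\bullet(G),\qquad \Ho_\bullet(L)\simeq\Ho_\bullet(Y)\otimes\Ho_\bullet(G).
\end{align*}
In each tensor product the coinvariant classes are $\Ho_\bullet(Y)\otimes1$, and $\tilde c_*$ corresponds to $\id\otimes c_*$. Lemma \ref{lem:shift} now gives the first assertion. It also gives $\HR_{>0}(G)\simeq\cP_\bullet\otimes\HR_\bullet(G)$, and iterating this gives the second.
\end{proof}

\section{Groups of operators of finite rank}
From now on $R$ is a unital ring and $G=\GL(R)$. We write $\E(R)$ for the elementary subgroup, so that $G/\E(R)=K_1(R)$.

\subsection{Definitions}\label{sub:operators}
Let $W$ be the right module of finitely supported columns, with basis $e_1,e_2,\dots$. Let $W'$ be the left module of finitely supported rows, with basis $e^*_1,e^*_2,\dots$. Then $\mathrm{M}=W\otimes_RW'$ is the ring of finite matrices, and $G$ is the group of invertible elements of $1+\mathrm{M}$. Subscripts such as $W_{\leq n}$ and $W_{>n}$ restrict the support.

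Fix an integer $n$, a \textit{free} right module $P^0$ of any rank, a linear map $\iota:P^0\to W_{\leq n}$, and a submodule $U'^{0}\subset W'_{\leq n}$. Put
\begin{align*}
P=P^0\oplus W_{>n},\qquad U'=U'^{0}\oplus W'_{>n},
\end{align*}
and extend $\iota$ by the identity of $W_{>n}$. The group $J=P\otimes_RU'$ is a ring without unit for the product
\begin{align*}
(x\otimes\xi)(y\otimes\eta)=x\,\xi(\iota y)\otimes\eta ,
\end{align*}
and $x\otimes\xi\mapsto\iota(x)\xi$ is a ring morphism $\iota:J\to\mathrm{M}$.

Let $N$ be the group of invertible elements of $1+J$. It maps to $G$ through $\iota$, and it contains $1_n\oplus G$. In particular $N\to K_1(R)$ is onto. We denote its kernel by $N^1$.

\subsection{The homology of $N^1$}
\begin{proposition}\label{prop:key}
The morphism $N^1\to\E(R)$ is a homology equivalence.
\end{proposition}

The proof uses a multiplicative form of Vaserstein's identity \cite{Vaserstein}, which says that $1+ab$ and $1+ba$ have the same class in $K_1$.

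\begin{proof}
We use integral homology. On each $\E_m(R)$, the shift $\delta\mapsto1_n\oplus\delta$ is conjugation by an even permutation matrix, and such a matrix lies in $\E(R)$. So the composite of $\sigma:\E(R)\to N^1$, $\delta\mapsto 1_n\oplus\delta$, with $N^1\to\E(R)$ is the identity in homology. It remains to show that $\sigma_*$ is onto.

\textit{Step 1: a finite stage.} For $m\geq n$ write $P=P_{\leq m}\oplus W_{>m}$ and $U'=U'_{\leq m}\oplus W'_{>m}$, where $P_{\leq m}$ is spanned by $P^0$ and $e_{n+1},\dots,e_m$. This splits $J$ into $2\times2$ blocks, which multiply like matrices. Let $P_1$ be the span of finitely many basis vectors $b_1,\dots,b_d$ of $P_{\leq m}$, and put
\begin{align*}
\Gamma=N^1\cap(1+P_1\otimes U'_{\leq m}).
\end{align*}
This is a subgroup, because $P_1\otimes U'_{\leq m}$ is the intersection of the right ideal $P_1\otimes U'$ and the left ideal $P\otimes U'_{\leq m}$. The group $N^1$ is the directed union of these subgroups. So it suffices to show that any $z\in\Ho_\bullet(\Gamma)$ maps into the image of $\sigma_*$.

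\textit{Step 2: a triangular subgroup.} Let $\Pi\subset N^1$ be the group of elements
\begin{align*}
\begin{pmatrix}\gamma&0\\ \chi&\delta\end{pmatrix},\qquad \gamma\in\Gamma,\quad\chi\in W_{>m}\otimes U'_{\leq m},\quad\delta\in\E(R).
\end{align*}
It is an extension of $\Gamma$ by the affine group $\Aff(U'_{\leq m})$ of Appendix A. By Lemma \ref{lem:affine} and the Hochschild--Serre spectral sequence, the inclusion $\Gamma\times\E(R)\subset\Pi$ is a homology equivalence. Let $\rho:\Pi\to\Pi$ be the retraction onto this subgroup, which replaces $\chi$ by $0$. Then $\rho_*=\id$.

\textit{Step 3: two conjugate morphisms.} Each $\gamma\in\Gamma$ can be written uniquely as $1+\sum_ib_i\otimes\xi_i$ with $\xi_i\in U'_{\leq m}$. Define elements of $J$ by
\begin{align*}
t=\sum_{i=1}^d b_i\otimes e^*_{m+i},\qquad \psi_\gamma=\sum_{i=1}^d e_{m+i}\otimes\xi_i .
\end{align*}
Then $\gamma=1+t\psi_\gamma$, $t^2=0$ and $\psi_\gamma\psi_{\gamma'}=0$. By uniqueness,
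\begin{align*}
\psi_{\gamma\gamma'}=\psi_\gamma+\psi_{\gamma'}+\psi_\gamma t\psi_{\gamma'} .
\end{align*}
It follows that
\begin{align*}
\theta(\gamma)=1+(1+t)\psi_\gamma=\begin{pmatrix}\gamma&0\\ \psi_\gamma&1\end{pmatrix}
\end{align*}
defines a group morphism $\theta:\Gamma\to\Pi$. The element $1+t$ lies in $N^1$, since its image in $G$ is block unitriangular. Conjugating $\theta$ by it gives
\begin{align*}
\theta'(\gamma)=(1+t)^{-1}\theta(\gamma)(1+t)=1+\psi_\gamma(1+t)=\begin{pmatrix}1&0\\ \psi_\gamma&1+\psi_\gamma t\end{pmatrix}.
\end{align*}
The lower right block is an ordinary invertible matrix. Its class in $K_1(R)$ is that of $\theta'(\gamma)$, which is trivial. So $\theta'$ also takes its values in $\Pi$.

\textit{Step 4: conclusion.} The morphism $\rho\theta$ is the inclusion of $\Gamma$. In $\Ho_\bullet(N^1)$ we therefore have
\begin{align*}
z=(\rho\theta)_*z=\theta_*z=\theta'_*z=(\rho\theta')_*z .
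\end{align*}
The image of $\rho\theta'$ lies in $1_m\oplus\E(R)$, hence in the image of $\sigma$.
\end{proof}

\section{Centralizers in the linear group}
We fix $g\in\GL_n(R)\subset G$ and write $u=g-1$, $Z=Z(g)$ and $\overline{Z}=\overline{Z}(g)$. The idea is to divide $Z$, in a derived sense, by the operators that factor through a module on which $g$ acts trivially. Derived quotients of this kind are familiar for categories \cite{Drinfeld} and in the localization sequence of $K$-theory \cite{NR}. Here they are applied to a single automorphism group.

\subsection{Kernels and cokernels of $g-1$}
Put
\begin{align*}
U&=\{x\in W\mid ux=0\}, & C&=W/uW,\\
U'&=\{\xi\in W'\mid \xi u=0\}, & C'&=W'/W'u.
\end{align*}
Thus $C=C_g$ and $C'=C'_g$. We have $U=U^0\oplus W_{>n}$ and $U'=U'^{0}\oplus W'_{>n}$, where $U^0\subset W_{\leq n}$ and $U'^0\subset W'_{\leq n}$.

Let $\cA=\{\phi\in\mathrm{M}\mid u\phi=\phi u=0\}$, and let $I\subset\cA$ be the image of $U\otimes_RU'$. The kernel of $Z\to\overline{Z}$ is
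\begin{align*}
A=G\cap(1+\cA).
\end{align*}
Both $\cA$ and $I$ are stable under multiplication by $Z$ on either side. Hence an element of $1+\cA$ (resp. $1+I$) that lies in $G$ has its inverse in $1+\cA$ (resp. $1+I$).

\begin{lemma}\label{lem:tor}
\begin{enumerate}
\item For $j\geq1$ we have $\Tor^R_j(U,U')\simeq\Tor^R_{j+4}(C,C')$, and there is an exact sequence
\begin{align*}
0\to\Tor^R_4(C,C')\to U\otimes_RU'\to\cA\to\Tor^R_3(C,C')\to0 .
\end{align*}
\item Every $\phi\in\cA$ is congruent modulo $I$ to an element of $\cA$ of square zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The modules $U$ and $U'$ are second syzygies of $C$ and $C'$. This gives the first assertion, and also $\Tor_j(U,C')\simeq\Tor_{j+2}(C,C')$ for $j\geq1$. Tensoring the two short exact sequences that make up $0\to U'\to W'\to W'\to C'\to0$ with $U$, we get
\begin{align*}
0\to\Tor_2(U,C')\to U\otimes U'\to\ker\big(u:U\otimes W'\to U\otimes W'\big)\to\Tor_1(U,C')\to0 .
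\end{align*}
Since $U\otimes W'=\{\phi\in\mathrm{M}\mid u\phi=0\}$, the kernel in this sequence is $\cA$.

(2) Let $\phi$ have size $m\geq n$. The matrix $\left(\begin{smallmatrix}\phi&\phi\\-\phi&-\phi\end{smallmatrix}\right)$ has square zero. The columns of $\phi$ lie in $U$, its rows lie in $U'$, and $e_i\in U$ and $e_i^*\in U'$ for $i>m$. So the three new blocks lie in $I$.
\end{proof}

\subsection{The simplicial group $N_\bullet$}
Choose a free resolution of $U^0$, and let $P^0_\bullet$ be the simplicial module given by the Dold--Kan correspondence. Put $P_\bullet=P^0_\bullet\oplus W_{>n}$. This is a cofibrant simplicial module, free in each degree, and its augmentation $\iota:P_\bullet\to U$ is a trivial fibration. Applying \ref{sub:operators} in each degree gives a simplicial ring $J_\bullet=P_\bullet\otimes_RU'$ and simplicial groups $N^1_\bullet\subset N_\bullet$. We have $\pi_jJ_\bullet=\Tor_j^R(U,U')$.

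The morphism $\iota:J_j\to I$ is onto. Its kernel has square zero, because $\nu\nu'$ depends on $\nu'$ only through $\iota\nu'$. Therefore $1+\nu$ lies in $N_j$ if and only if $1+\iota\nu$ lies in $G$. In particular the image of $N_j$ in $G$ is $G\cap(1+I)$.

\begin{lemma}\label{lem:acyclic}
The map $\B N_\bullet\to\B G^+$ is acyclic.
\end{lemma}

\begin{proof}
Its pullback to the universal covering of $\B G^+$ is $\B N^1_\bullet\to\B\E(R)^+$. By Proposition \ref{prop:key}, $\B N^1_j\to\B\E(R)$ is a homology equivalence for every $j$, so the same holds after realization. We conclude by \ref{sub:acyclic}.
\end{proof}

\subsection{The space $Y_g$}
We want to divide $Z$ by $N_\bullet$. To do so we replace $Z$ by an equivalent monoid that acts on the resolution.

A $j$-simplex of the simplicial monoid $\underline{\mathrm{End}}_R(P_\bullet)$ is a family $f$ of endomorphisms $f_\alpha$ of $P_i$, indexed by the monotone maps $\alpha:[i]\to[j]$ and satisfying $\beta^*f_\alpha=f_{\alpha\beta}\beta^*$. Define a simplicial monoid by
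\begin{align*}
\cZ_j=\{(\gamma,f)\in Z\times\underline{\mathrm{End}}_R(P_\bullet)_j\mid \iota f_\alpha=\gamma\iota\text{ for all }\alpha\}.
\end{align*}
The projection $\cZ_\bullet\to Z$ is a pullback of
\begin{align*}
\underline{\mathrm{Hom}}_R(P_\bullet,P_\bullet)\to\underline{\mathrm{Hom}}_R(P_\bullet,U)=\mathrm{End}_R(U).
\end{align*}
This map is a trivial fibration, because $P_\bullet$ is cofibrant and $\iota$ is a trivial fibration. So $\cZ_\bullet\to Z$ is a weak equivalence.

\begin{lemma}\label{lem:Y}
There are a connected space $Y_g$ and a homotopy fibration $\B N_\bullet\to\B Z\xrightarrow{q}Y_g$ whose first map is induced by $\iota$.
\end{lemma}

\begin{proof}
Let $z=(\gamma,f)\in\cZ_j$ act on $J_j$ by
\begin{align*}
{}^z(x\otimes\xi)=f_{\id}(x)\otimes\xi\gamma^{-1}.
\end{align*}
Since $\xi\gamma^{-1}(\iota f_{\id}y)=\xi(\iota y)$, this is an action by ring endomorphisms. So $\cZ_\bullet$ acts on $N_\bullet$ by group endomorphisms.

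For $\nu=\sum x\otimes\xi\in J_j$, let $\hat\nu_\alpha$ be the endomorphism $y\mapsto\sum\alpha^*(x)\,\xi(\iota y)$ of $P_i$. Define a morphism of simplicial monoids
\begin{align*}
\partial:N_\bullet\to\cZ_\bullet,\qquad\partial(1+\nu)=(1+\iota\nu,\ \id+\hat\nu).
\end{align*}
We check the two identities \eqref{eq:crossed} of Appendix B. First,
\begin{align*}
\iota({}^z\nu)\,\gamma=\gamma\,\iota\nu,\qquad
\widehat{{}^z\nu}_\alpha(f_\alpha y)=\sum f_\alpha(\alpha^*x)\,\xi(\iota y)=f_\alpha(\hat\nu_\alpha y).
\end{align*}
Hence $z\,\partial(a)=\partial({}^za)\,z$ for $a\in N_j$. Second, let $a=1+\nu$. In $J_j$ we have
\begin{align*}
a\,(y\otimes\eta)=(y+\hat\nu_{\id}y)\otimes\eta,\qquad (y\otimes\eta)\,a^{-1}=y\otimes\eta(1+\iota\nu)^{-1}.
\end{align*}
Hence $\partial(a)$ acts as conjugation by $a$. Lemma \ref{lem:crossed} now gives the fibration, because $\B\cZ_\bullet\simeq\B Z$.
\end{proof}

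\subsection{An abelian quotient of $A$}
On the subgroup $A$ the same quotient can be formed additively.

\begin{lemma}\label{lem:D}
There are a simplicial abelian group $D_\bullet$ with $\pi_jD_\bullet\simeq\Tor^R_{j+3}(C,C')$ for all $j\geq0$, and a homotopy fibration $\B N_\bullet\to\B A\to\B D_\bullet$ whose first map is induced by $\iota$.
\end{lemma}

\begin{proof}
The ring $\mathrm{M}$ acts on the right of $P_\bullet\otimes W'$. Let $\cA_\bullet$ be the homotopy fibre of multiplication by $u$. It is the simplicial abelian group of pairs $(\psi,h)$, where $\psi\in P_\bullet\otimes W'$ and $h$ is a path from $\psi u$ to $0$. As $W'$ is free, $P_\bullet\otimes W'$ is weakly equivalent to the discrete group $U\otimes W'$. So $(\psi,h)\mapsto\iota\psi$ is a surjective weak equivalence $\cA_\bullet\to\cA$.

As $P_j$ is free, the pairs with $h=0$ form exactly $J_j=P_j\otimes U'$. The formula
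\begin{align*}
(\psi,h)(\psi',h')=(\psi\cdot\iota\psi',0)
\end{align*}
makes sense because $(\iota\psi')u=0$. It makes $\cA_\bullet$ a simplicial ring, and it extends the product of $J_\bullet$. All products lie in $J_\bullet$, and $\cA_j\to\cA$ is a ring morphism whose kernel has square zero.

The group $A_\bullet$ of invertible elements of $1+\cA_\bullet$ is therefore the preimage of $A$, and $A_\bullet\to A$ is a weak equivalence. Put $D_\bullet=\cA_\bullet/J_\bullet$. Since all products lie in $J_\bullet$, the map $1+a\mapsto a$ is a group morphism $A_\bullet\to D_\bullet$ with kernel $N_\bullet$. It is onto by Lemma \ref{lem:tor}(2), because $J_j\to I$ is onto. This gives the fibration.

The exact sequence $0\to J_\bullet\to\cA_\bullet\to D_\bullet\to0$ shows that $\pi_0D_\bullet$ and $\pi_1D_\bullet$ are the cokernel and the kernel of $U\otimes U'\to\cA$. It also shows that $\pi_jD_\bullet\simeq\Tor_{j-1}(U,U')$ for $j\geq2$. We conclude by Lemma \ref{lem:tor}(1).
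\end{proof}

\subsection{The plus construction of $Z(g)$}
\begin{theorem}\label{thm:centralizer}
The map $q$ and the inclusion $Z(g)\subset\GL(R)$ induce an acyclic map
\begin{align*}
\B Z(g)\to Y_g\times\B\GL(R)^+ .
\end{align*}
It is the plus construction relative to the perfect normal subgroup $\E(R)\cap(1+I)$. Moreover there is a homotopy fibration
\begin{align*}
\prod_{j\geq 1}K\big(\Tor^R_{j+2}(C_g,C'_g),j\big)\longrightarrow Y_g\longrightarrow \B\overline{Z}(g).
\end{align*}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:Y}, the homotopy fibre of $\B Z\to Y_g\times\B G^+$ is that of $\B N_\bullet\to\B G^+$. It is acyclic by Lemma \ref{lem:acyclic}. We have $\pi_1Y_g=Z/(G\cap(1+I))$. So the kernel of our map on fundamental groups is $H=\E(R)\cap(1+I)$, and the assertion on the plus construction follows from \ref{sub:acyclic}.

Since $G\cap(1+I)\subset A$, the group $\pi_1Y_g$ maps onto $\overline{Z}=Z/A$. Let $\Phi$ be the corresponding covering of $Y_g$, which is the homotopy fibre of $Y_g\to\B\overline{Z}$. By pullback we get an acyclic map $\B A\to\Phi\times\B G^+$ with kernel $H$.

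Lemmas \ref{lem:D} and \ref{lem:acyclic} give in the same way an acyclic map $\B A\to\B D_\bullet\times\B G^+$ with kernel $H$. Both maps are thus the plus construction of $\B A$ relative to $H$, and their second components agree. So $\Phi$ and $\B D_\bullet$ are both equivalent to the homotopy fibre of $\B A^+\to\B G^+$. Finally, $\B D_\bullet$ is equivalent to a simplicial abelian group, hence to a product of Eilenberg--MacLane spaces. Its homotopy groups are given by Lemma \ref{lem:D}.
\end{proof}

In particular $Y_g$ is the homotopy fibre of $\B Z(g)^+\to\B\GL(R)^+$, so it does not depend on the choices made. For $j\geq2$ we obtain
\begin{align*}
\pi_j\big(\B Z(g)^+\big)\simeq K_j(R)\oplus\Tor^R_{j+2}(C_g,C'_g).
\end{align*}

\section{The primitive part for the linear group}
We now combine Sections 1 and 3, and then simplify the answer for rings of small dimension.

\subsection{Arbitrary rings}
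\begin{theorem}\label{thm:main}
For every ring $R$, every field $\Bbbk$ and every $n\geq1$,
\begin{align*}
\cP_n(R)\simeq\bigoplus_{[g]\neq1}\Ho_{n-1}(Y_g,\Bbbk).
\end{align*}
The map $\tilde c_*s^{-1}$ identifies $\cP_n(R)$ with the coinvariant classes of $\Ho_{n-1}(L,\Bbbk)$, and
\begin{align*}
\HH_\bullet\big(\Bbbk[\GL(R)]\big)\simeq\big(\Bbbk\oplus\cP_{\bullet+1}(R)\big)\otimes\Ho_\bullet(\GL(R),\Bbbk).
\end{align*}
\end{theorem}

\begin{proof}
Put $Y=\coprod_{[g]\neq1}Y_g$. The map $\B G\to\B G^+$ is a homology equivalence. By Theorem \ref{thm:centralizer}, so is $(q,p):L\to Y\times\B G$. Apply Proposition \ref{prop:reduction} and Burghelea's formula.
\end{proof}

Let $\Phi_g$ be the product of Eilenberg--MacLane spaces in Theorem \ref{thm:centralizer}. We get a spectral sequence
\begin{align*}
E^2_{a,b}=\bigoplus_{[g]\neq1}\Ho_a\big(\overline{Z}(g),\Ho_b(\Phi_g,\Bbbk)\big)\Longrightarrow\cP_{a+b+1}(R).
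\end{align*}
In characteristic $0$, $\Ho_\bullet(\Phi_g,\Bbbk)$ is the graded symmetric algebra on the spaces $\Tor^R_{j+2}(C_g,C'_g)\otimes\Bbbk$, placed in degree $j\geq1$.

\begin{example}
Let $R=F[\varepsilon]/(\varepsilon^2)$ for a field $F$, and let $g=1+\varepsilon\in\GL_1(R)$. Then $\overline{Z}(g)=F^\times$, and both cokernels are the sum of $F$ and a free module. So $\Phi_g=\prod_{j\geq1}K(F,j)$.
\end{example}

\subsection{Rings of dimension at most two}
\begin{corollary}\label{cor:dim2}
The maps $Y_g\to\B\overline{Z}(g)$ are all equivalences if and only if $R$ has weak global dimension at most $2$. In that case
\begin{align*}
\cP_n(R)\simeq\bigoplus_{[g]\neq1}\Ho_{n-1}\big(\overline{Z}(g),\Bbbk\big).
\end{align*}
\end{corollary}

\begin{proof}
If the weak global dimension is at most $2$, all the $\Tor$ groups in Theorem \ref{thm:centralizer} vanish. Otherwise there are finitely presented modules $M$ and $M'$ with $\Tor^R_3(M,M')\neq0$. Let $a$ present $M$ by its action on columns, and let $b$ present $M'$ by its action on rows. For $g=\left(\begin{smallmatrix}1&a\oplus b\\0&1\end{smallmatrix}\right)$, the module $M$ is a summand of $C_g$ and $M'$ is a summand of $C'_g$. So $\pi_1\Phi_g\neq0$.
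\end{proof}

This covers Dedekind rings, $\Z[x]$, and polynomial rings in two variables over a field.

\subsection{Fields}
\begin{theorem}\label{thm:fields}
For all fields $F$ and $\Bbbk$ and every $n\geq 1$,
\begin{align*}
\cP_n(F)\simeq\bigoplus_{r\geq1}\HH_{n-1}\big(\Bbbk[\GL_r(F)]\big).
\end{align*}
The summand of index $r$ comes from the elements $g$ such that $g-1$ has rank $r$.
\end{theorem}

\begin{proof}
Let $g\in\GL(F)$, $u=g-1$ and $V=uW$. As a module over $F[u]$, the space $W$ is the sum of a trivial module and a finite dimensional module
\begin{align*}
V_0\oplus V_1,\qquad V_1=\bigoplus_iF[u]/(u^{a_i}),
\end{align*}
where $u$ is invertible on $V_0$ and every $a_i$ is at least $2$. The conjugacy class of $g$ in $\GL(F)$ amounts to the class of $(V_0,g)$ together with the list of the $a_i$. Now
\begin{align*}
V\simeq V_0\oplus\bigoplus_iF[u]/(u^{a_i-1}).
\end{align*}
So $g\mapsto g|_V$ is a bijection from the nontrivial conjugacy classes of $\GL(F)$ to the conjugacy classes of all the groups $\GL_r(F)$, $r\geq1$.

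We claim that $\overline{Z}(g)$ is the whole centralizer of $g|_V$ in $\GL(V)$. An element $\alpha$ of this centralizer preserves $V_0$ and $uV_1$, so we need only extend it from $uV_1$ to $V_1$. Let $x_i$ generate the $i$th summand of $V_1$, and choose $y_i\in V_1$ with $uy_i=\alpha(ux_i)$. Then $u^{a_i}y_i=0$. So $x_i\mapsto y_i$ defines an endomorphism of the $F[u]$-module $V_1$ that extends $\alpha$. Its kernel meets $\ker u$ trivially, because $\ker u\cap V_1\subset uV_1$. As $u$ is nilpotent on $V_1$, this endomorphism is injective, hence bijective. This proves the claim.

The theorem follows from Corollary \ref{cor:dim2} and Burghelea's formula for each $\GL_r(F)$.
\end{proof}

So over a field the Loday--Cuvier formula holds for $\GL(F)$, with the algebra $A$ replaced by the group algebras of the groups $\GL_r(F)$. In particular each unstable homology group $\Ho_{n-1}(\GL_r(F),\Bbbk)$ is a direct summand of $\cP_n(F)$.

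\begin{example}
Let $F=\mathbb{F}_q$, and let $\Bbbk$ have characteristic prime to $q$. A centralizer in $\GL_r(F)$ is an extension of a product of groups $\GL_m(\mathbb{F}_{q^d})$ by a group of order invertible in $\Bbbk$. So Theorem \ref{thm:fields} and Quillen's calculation \cite{QuillenFinite} give the rack homology of $\GL(\mathbb{F}_q)$ in all degrees. In characteristic $0$, $\cP_\bullet$ is concentrated in degree $1$, in agreement with \cite{EG}.
\end{example}

\section{Relation with algebraic $K$-theory}
Here $F$ is a field, $G=\GL(F)$ and $\Bbbk=\Q$. We write $K_n(F)_\Q$ for $K_n(F)\otimes\Q$, which is the primitive part of $\Ho_n(G)$. On rack homology of positive degree, $\Delta$ is the sum of $\Delta_\prec$ and its opposite \cite{Covez,CFLM}. So the elements of $\cP_n(F)$ are primitive for $\Delta$, and $\mathrm{S}$ maps them to $K_n(F)_\Q$.

\subsection{A formula for $\mathrm{S}$}
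Let $\mathrm{ev}:L\times S^1\to\B G$ be the map induced on $\B Z(g)\times S^1$ by the morphism $(\gamma,j)\mapsto\gamma g^j$ from $Z(g)\times\Z$ to $G$.

\begin{lemma}\label{lem:ev}
For $w\in\Ho_{n-1}(\cB(X))$ we have $\mathrm{S}(sw)=\pm\,\mathrm{ev}_*(\tilde c_*w\times[S^1])$.
\end{lemma}

\begin{proof}
Since $d_{1,0}=d_{1,1}$ on $\cB$, the bijection $s$ on cubes defines a map $\omega:\cB(X)\times S^1\to\cB$, with $sw=\pm\,\omega_*(w\times[S^1])$. On the slice $\cB(X)\times\{0\}$ this map is $\pi$, and it sends the circle through the vertex $g$ to the edge $g$. So $c\omega$ and $\mathrm{ev}\circ(\tilde c\times\id)$ agree on fundamental groups. They are homotopic because $\B G$ is aspherical.
\end{proof}

\subsection{Classes of representations}
A finite dimensional representation $\rho$ of a group $\Gamma$ over $F$ gives a map from $\Sigma^\infty\B\Gamma_+$ to the $K$-theory spectrum of $F$. It induces maps $\langle\rho,-\rangle:\Ho_n(\Gamma)\to K_n(F)_\Q$. For $n\geq1$ this is $\rho_*$ followed by the projection of $\Ho_n(G)$ onto its indecomposables, and that projection is the identity on $K_n(F)_\Q$. We use three standard properties (cf. \cite{Weibel}).
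\begin{enumerate}
\item[(a)] $\langle\rho,w\rangle$ is additive in short exact sequences of representations.
\item[(b)] For a finite extension $F'/F$, restriction of scalars corresponds to the transfer $\mathrm{tr}_{F'/F}$.
\item[(c)] If $\lambda\in F^\times$ and $\rho_\lambda(\gamma,j)=\rho(\gamma)\lambda^j$, then $\langle\rho_\lambda,w\times[S^1]\rangle=\langle\rho,w\rangle\cdot\{\lambda\}$.
\end{enumerate}

\subsection{The image of the primitive part}
\begin{theorem}\label{thm:K}
For $n\geq2$,
\begin{align*}
\mathrm{S}\big(\cP_n(F)\big)=\sum_{F'/F\text{ finite}}\mathrm{tr}_{F'/F}\big(K_{n-1}(F')_\Q\cdot K_1(F')\big).
\end{align*}
\end{theorem}

\begin{proof}
Let $z\in\cP_n(F)$. The class $\tilde c_*s^{-1}z$ is a finite sum of classes $w\in\Ho_{n-1}(\Gamma)$, where $\Gamma$ is the centralizer of some $g$ in some $\GL_m(F)$. By Lemma \ref{lem:ev}, $\mathrm{S}(z)$ is up to sign the sum of the classes $\langle F^m,w\times[S^1]\rangle$, where the generator of $\Z$ acts on $F^m$ by $g$.

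View $F^m$ as an $F[x]$-module through $g$, and filter each primary component by the powers of its maximal ideal. This filtration is stable under $\Gamma$. Each quotient is a vector space over a finite extension $F'$, on which $\Gamma$ acts $F'$-linearly and $g$ acts as a scalar. By (a), (b) and (c), $\mathrm{S}(z)$ lies in the right hand side.

Conversely, let $y\in K_{n-1}(F')_\Q$ and $\lambda\in F'^\times$ with $\lambda\neq1$. For $r$ large, $y$ comes from a primitive class $w\in\Ho_{n-1}(\GL_r(F'))$. Let $g\in\GL_m(F)$ be multiplication by $\lambda$ on $F'^r\simeq F^m$. The group $Z(g)$ receives the inclusion $i_1$ of $\GL_r(F')$ and the morphism $i_2:\delta\mapsto1_m\oplus\delta$ from $G$. Put
\begin{align*}
w'=i_{1*}w-i_{2*}p_*i_{1*}w\in\Ho_{n-1}(Z(g)).
\end{align*}
This class is primitive, and $p_*w'=0$ because $p_*i_{2*}=\id$. Hence $w'$ is coinvariant. By Theorem \ref{thm:main}, $w'=\tilde c_*s^{-1}z$ for some $z\in\cP_n(F)$.

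We evaluate $\mathrm{S}(z)$ by Lemma \ref{lem:ev}. By (b) and (c), the first term of $w'$ contributes $\pm\,\mathrm{tr}_{F'/F}(y\cdot\{\lambda\})$. The second term involves the representation $(\delta,j)\mapsto g^j\oplus\delta$. Each of its two summands factors through one factor of the product of groups, and both factors of the homology class have positive degree. So this term contributes $0$ by (a).
\end{proof}

\begin{corollary}
The map $\mathrm{S}:\cP_n(F)\to K_n(F)_\Q$ is onto for $n=2$, and has cokernel $K_3^{\mathrm{ind}}(F)_\Q$ for $n=3$. If $F$ is a number field, it is zero for all $n\geq2$.
\end{corollary}

\begin{proof}
By Matsumoto's theorem, $K_2$ of a field is generated by products of units. Moreover, transfers preserve the image of Milnor $K$-theory (cf. \cite{Weibel}). This gives the first two assertions. The positive even $K$-groups of a number field are torsion \cite{Borel}, and one of $n$ and $n-1$ is even. This gives the last assertion.
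\end{proof}

For Loday's program this means that the primitive part of rack homology reaches the symbols of a field and their transfers. It misses the indecomposable $K_3$ and all the Borel classes.

\appendix

\section{Affine groups}
For a left $R$-module $M$, let $\Aff_m=\E_m(R)\ltimes M^m$, and let $\Aff(M)$ be the union of these groups. Results of the following type go back to Quillen \cite{QuillenChar}; see also \cite{SW}. We give his argument in the form we need.

\begin{lemma}\label{lem:affine}
The inclusion $\E(R)\subset\Aff(M)$ is a homology equivalence.
\end{lemma}

\begin{proof}
It suffices to take coefficients in a field and to show that the retraction $\rho(\delta,v)=(\delta,0)$ induces the identity. We argue by induction on the degree $d$, the case $d=0$ being clear.

Block sum defines morphisms $\oplus:\Aff_m\times\Aff_m\to\Aff_{2m}$. The elementary matrix $\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ conjugates $a\oplus a$ to $a\oplus\rho(a)$ for every $a\in\Aff_m$. Let $z\in\Ho_d(\Aff_m)$, and write $\Delta z=1\otimes z+\sum z'\otimes z''$ with each $z''$ of degree less than $d$. By induction we may enlarge $m$ so that $\rho_*z''=z''$ for all of these finitely many classes. The equality
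\begin{align*}
\oplus_*\Delta z=\oplus_*(\id\otimes\rho_*)\Delta z
\end{align*}
then reduces to $\oplus_*(1\otimes z)=\oplus_*(1\otimes\rho_*z)$. In $\Aff(M)$, the morphism $a\mapsto1\oplus a$ is conjugate to the inclusion by an even permutation matrix. So $z=\rho_*z$ in $\Ho_d(\Aff(M))$.
\end{proof}

\section{Acyclic maps and crossed modules}

\subsection{Acyclic maps (\cite{HausmannHusemoller})}\label{sub:acyclic}
A map $T\to T'$ of connected CW complexes is \textit{acyclic} if its homotopy fibre has the integral homology of a point. This holds if and only if its pullback to the universal covering of $T'$ is a homology equivalence. The kernel $H$ of $\pi_1T\to\pi_1T'$ is then perfect, and $T'$ is the plus construction of $T$ relative to $H$. Every map out of $T$ that kills $H$ factors through $T'$, uniquely up to homotopy.

\subsection{Crossed modules over a monoid}
Let $N_\bullet$ be a simplicial group, and let $\cZ_\bullet$ be a simplicial monoid acting on it by group endomorphisms. Let $\partial:N_\bullet\to\cZ_\bullet$ be a morphism satisfying
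\begin{align}\label{eq:crossed}
z\,\partial(a)=\partial({}^za)\,z,\qquad {}^{\partial(a)}a'=aa'a^{-1}.
\end{align}
The next lemma is classical when $\cZ_\bullet$ is a group (cf. \cite{LodaySpaces}).

\begin{lemma}\label{lem:crossed}
If $\pi_0\cZ_\bullet$ is a group, there are a connected space $Y$ and a homotopy fibration $\B N_\bullet\xrightarrow{\B\partial}\B\cZ_\bullet\to Y$.
\end{lemma}

\begin{proof}
Put $\widetilde Q_j=N_j^{j+1}\rtimes\cZ_j$, where $\cZ_j$ acts diagonally and the groups $N_j^{j+1}$ form the usual contractible simplicial group. The projection $\widetilde Q_\bullet\to\cZ_\bullet$ is a weak equivalence of simplicial monoids. By \eqref{eq:crossed}, the formula
\begin{align*}
i(a)=(a^{-1},\dots,a^{-1};\partial a)
\end{align*}
defines a morphism $i:N_\bullet\to\widetilde Q_\bullet$ lifting $\partial$. For $x=(m_0,\dots,m_j;z)$ we have
\begin{align*}
i(a)\,x=(m_0a^{-1},\dots,m_ja^{-1};\partial(a)z),\qquad x\,i(a)=i({}^za)\,x .
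\end{align*}
By the first equality, $N_\bullet$ acts freely on the left. By the second, the orbits form a simplicial monoid $Q_\bullet$. So $N_\bullet\to\widetilde Q_\bullet\to Q_\bullet$ is a principal fibration, and both of its maps are morphisms of monoids.

For each of these three monoids $\pi_0$ is a group, so each is equivalent to the loop space of its classifying space. Thus the map from $\B N_\bullet$ to the homotopy fibre of $\B\widetilde Q_\bullet\to\B Q_\bullet$ is an equivalence on loop spaces. That fibre is connected, because $\pi_0\widetilde Q_\bullet\to\pi_0Q_\bullet$ is onto. Hence the map is an equivalence, and we take $Y=\B Q_\bullet$.
\end{proof}

\begin{thebibliography}{CFLM19}

\bibitem[Bor74]{Borel} A.~Borel, \textit{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 235--272.

\bibitem[Bur85]{Burghelea} D.~Burghelea, \textit{The cyclic homology of the group rings}, Comment. Math. Helv. 60 (1985), 354--365.

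\bibitem[Cla11]{Clauwens} F.~Clauwens, \textit{The algebra of rack and quandle cohomology}, J. Knot Theory Ramifications 20 (2011), 1487--1535.

\bibitem[Cov14]{Covez} S.~Covez, \textit{Rack homology and conjectural Leibniz homology}, arXiv:1402.1625.

\bibitem[CFLM19]{CFLM} S.~Covez, M.~Farinati, V.~Lebed and D.~Manchon, \textit{Bialgebraic approach to rack cohomology}, arXiv:1905.02754.

\bibitem[Cuv94]{Cuvier} C.~Cuvier, \textit{Alg\`ebres de Leibnitz : d\'efinitions, propri\'et\'es}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 1--45.

\bibitem[DV10]{DV} A.~Djament and C.~Vespa, \textit{Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus}, Ann. Sci. \'Ecole Norm. Sup. 43 (2010), 395--459.

\bibitem[Dri04]{Drinfeld} V.~Drinfeld, \textit{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem[EG03]{EG} P.~Etingof and M.~Gra\~na, \textit{On rack cohomology}, J. Pure Appl. Algebra 177 (2003), 49--59.

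\bibitem[FRS07]{FRS} R.~Fenn, C.~Rourke and B.~Sanderson, \textit{The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

\bibitem[FFSS99]{FFSS} V.~Franjou, E.~Friedlander, A.~Scorichenko and A.~Suslin, \textit{General linear and functor cohomology over finite fields}, Ann. of Math. 150 (1999), 663--728.

\bibitem[HH79]{HausmannHusemoller} J.-C.~Hausmann and D.~Husemoller, \textit{Acyclic maps}, Enseign. Math. 25 (1979), 53--75.

\bibitem[Lod82]{LodaySpaces} J.-L.~Loday, \textit{Spaces with finitely many non-trivial homotopy groups}, J. Pure Appl. Algebra 24 (1982), 179--202.

\bibitem[Lod92]{LodayCyclic} J.-L.~Loday, \textit{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem[Lod93]{LodayEns} J.-L.~Loday, \textit{Une version non commutative des alg\`ebres de Lie : les alg\`ebres de Leibniz}, Enseign. Math. 39 (1993), 269--293.

\bibitem[Lod03]{LodayConjectural} J.-L.~Loday, \textit{Algebraic $K$-theory and the conjectural Leibniz $K$-theory}, $K$-Theory 30 (2003), 105--127.

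\bibitem[NR04]{NR} A.~Neeman and A.~Ranicki, \textit{Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004), 1385--1425.

\bibitem[Nos26]{Nosaka} T.~Nosaka, \textit{Loop space models and integral homology of connected quandles}, arXiv:2610.38066.

\bibitem[Qui72]{QuillenFinite} D.~Quillen, \textit{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972), 552--586.

\bibitem[Qui76]{QuillenChar} D.~Quillen, \textit{Characteristic classes of representations}, Lecture Notes in Math. 551, Springer, 1976, 189--216.

\bibitem[SW92]{SW} A.~Suslin and M.~Wodzicki, \textit{Excision in algebraic $K$-theory}, Ann. of Math. 136 (1992), 51--122.

\bibitem[Vas69]{Vaserstein} L.~N.~Vaserstein, \textit{On the stabilization of the general linear group over a ring}, Math. USSR Sbornik 8 (1969), 383--400.

\bibitem[Wei13]{Weibel} C.~Weibel, \textit{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

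\end{thebibliography}

\end{document}
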